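\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\ls}{\lesssim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Complete asymptotics for wave systems with multiple speeds]
{Complete asymptotics for systems of nonlinear wave equations with multiple speeds in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study small global solutions to quadratic quasilinear wave systems with distinct speeds under the null condition in three space dimensions. We prove that they have asymptotic expansions of arbitrary order, both near each light cone and between the cones. With no further condition on the nonlinearity, each component is the sum of a radiation field, an explicit homogeneous tail, and a remainder for which we obtain the optimal uniform bound. As consequences, we characterize the systems whose solutions behave pointwise like free waves, and we find the exact rate of convergence to free waves in the energy norm.
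\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the large time behavior of the solution $u=(u_1,\dots,u_N)$ to
\begin{align}
&\Box_j u_j=F_j(\pa u,\pa^2u)\quad\text{in }(0,\infty)\times\R^3,\label{sys}\\
&u_j(0,x)=\ve f_j(x),\quad \pa_tu_j(0,x)=\ve g_j(x)\label{data}
\end{align}
for $1\le j\le N$. Here $\Box_j=\pa_t^2-c_j^2\Delta$ with $0<c_1<\dots<c_N$, and $\pa=(\pa_0,\dots,\pa_3)=(\pa_t,\nabla)$. The data $f,g\in C_0^\infty(\R^3;\R^N)$ are fixed, and $\ve>0$ is small. The nonlinearity is
\[
F_j=\sum_{k,l=1}^N\Bigl(\sum_{a,b,b'=0}^3p_{jkl}^{abb'}(\pa_au_k)(\pa_b\pa_{b'}u_l)+\sum_{a,b=0}^3q_{jkl}^{ab}(\pa_au_k)(\pa_bu_l)\Bigr),
\]
with real constants satisfying $p_{jkl}^{a00}=0$ and $p_{jkl}^{abb'}=p_{lkj}^{abb'}=p_{jkl}^{ab'b}$. We impose the \emph{null condition}: for each $j$,
\begin{equation}\label{null}
\sum_{a,b,b'}p_{jjj}^{abb'}X_aX_bX_{b'}=\sum_{a,b}q_{jjj}^{ab}X_aX_b=0\quad\text{if }X_0^2=c_j^2(X_1^2+X_2^2+X_3^2).
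\end{equation}
These assumptions remain in force throughout the paper.

For a single speed, global existence under the null condition is due to Klainerman \cite{Kla} and Christodoulou \cite{Chr}. For \eqref{sys}--\eqref{data} it was proved by Yokoyama \cite{Yok} (see also Kubota--Yokoyama \cite{KY}, Sideris--Tu \cite{ST} and Sogge \cite{Sog}). By \cite{Yok} we can write $F_j=N_j+R_j^{\rm I}+R_j^{\rm II}$. The term $N_j$ is a combination of the \emph{null forms}
\[
Q_0(\phi,\psi;c_j)=\pa_t\phi\,\pa_t\psi-c_j^2\nabla\phi\cdot\nabla\psi,\qquad Q_{ab}(\phi,\psi)=\pa_a\phi\,\pa_b\psi-\pa_b\phi\,\pa_a\psi
\]
with $\phi=u_j$ and $\psi=\pa^\beta u_j$, $|\beta|\le1$. The term $R_j^{\rm I}$ collects the products with $k\ne l$, and $R_j^{\rm II}$ those with $k=l\ne j$.

Put $r=|x|$, $\omega=x/r$, $\sigma_j=r-c_jt$, $\vec\omega_j=(-c_j,\omega)$ and $\jb z=(1+|z|^2)^{1/2}$. Katayama \cite[Theorem~2.2]{Kat} found functions $P_j$ such that, for small $\eta>0$,
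\begin{align}
r\pa u_j&=\ve\vec\omega_jP_j(\sigma_j,\omega)+O\bigl(\ve\jb{t+r}^{-1+\eta}\jb{\sigma_j}^{-\eta}\bigr),\label{K1}\\
P_j(\sigma,\omega)&=\pa_\sigma{\mathcal F}_0[f_j,c_j^{-1}g_j](\sigma,\omega)+O\bigl(\ve\jb\sigma^{-1}\bigr).\label{K2}
\end{align}
Here ${\mathcal F}_0[\phi,\psi]=(4\pi)^{-1}({\mathcal R}\psi-\pa_\sigma{\mathcal R}\phi)$ is the Friedlander radiation field, and ${\mathcal R}$ is the Radon transform. He deduced that $u_j$ approaches a free wave in the energy norm. For $u_j$ itself he obtained
\begin{equation}\label{K3}
ru_j=\ve U_j(\sigma_j,\omega)+O\bigl(\ve\jb{t+r}^{-1}\log(2+t)\bigr)
\end{equation}
under the additional hypothesis that $R^{\rm II}$ also consists of null forms. He further gave a radial example in which $ru_1$ grows like $\log t$, so that \eqref{K3} cannot hold in general. This leaves open the behavior of $u$ for a general system satisfying \eqref{null}.

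For several speeds, scattering in the energy sense has since been proved for elastic waves by Zha \cite{Zha}, and for cubic systems with weakly decaying data by Gao--Li--Yin \cite{GLY}. Much finer results are known when there is only one light cone. Lindblad \cite{Lin} and Lindblad--Schlue \cite{LS} showed that a source $r^{-2}n(r-t,\omega)$ produces a logarithm on the cone and a homogeneous tail inside it. For late time tails see also Luk--Oh \cite{LO} and Dong--Ma--Ma--Yuan \cite{DMMY1,DMMY2}. Complete (polyhomogeneous) expansions were obtained in various settings by Baskin--Vasy--Wunsch \cite{BVW}, Hintz--Vasy \cite{HV} and Kadar--Kehrberger \cite{KK}. We know of no result on complete expansions for several speeds.

Our purpose is to describe $u$ to all orders under \eqref{null} alone, and to identify the leading terms with optimal remainders. As in Melrose \cite{Mel} and in \cite{BVW,HV}, we detect expansions by applying polynomials in Euler vector fields. The scaling limit that identifies the tail is borrowed from \cite{Lin,LS}. The new difficulty is that a slow cone has a nontrivial solution on both sides. The constants of integration in the expansion at such a cone are determined by the behavior between the cones, which in turn depends on the expansions at all the cones. We therefore construct the two kinds of expansion in a single induction.

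\section{Main Results}

\subsection{Expansions of arbitrary order}
We put
\[
d=\min_{1\le k\le N}|\sigma_k|,\qquad w=\jb d,\qquad \Gamma_k=\{(t,x);\ r\ge1,\ |\sigma_k|\le\delta r\},
\]
where $\delta\in(0,1/2)$ is fixed so small that the sets $\Gamma_k$ are disjoint and $d=|\sigma_k|$ on $\Gamma_k$.

\begin{theorem}\label{T1}
There is $\ve_0>0$ such that the following holds for $0<\ve\le\ve_0$. There are integers $l_m$ independent of $\ve$, smooth functions $a_{jk}^{ml}$ on $\R\times\Sp^2$, and smooth functions $h_j^{ml}$ on $\{y\in\R^3;\,|y|\ne c_1,\dots,c_N\}$ such that, for every integer $n\ge0$, every $\eta>0$ and $t\ge2$,
\begin{align}
u_j&=\ve\sum_{m=1}^n\sum_{l=0}^{l_m}\frac{(\log r)^l}{r^m}a_{jk}^{ml}(\sigma_k,\omega)+O\bigl(\ve t^{-1+\eta}(w/t)^n\bigr)&&\text{in }\Gamma_k,\label{cone}\\
u_j&=\ve\sum_{m=1}^n\sum_{l=0}^{l_m}\frac{(\log t)^l}{t^m}h_j^{ml}(x/t)+O\bigl(\ve t^{-1+\eta}w^{-n}\bigr)&&\text{where }d\ge1.\label{inter}
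\end{align}
The remainders keep their bounds under repeated application of $t\pa_t+x\cdot\nabla$ and $x\times\nabla$, and they gain a factor $w^{-1}$ under each $\pa$.

Moreover, each $a_{jk}^{ml}$ has complete expansions as $\sigma\to\pm\infty$ in integer powers of $\sigma$ and nonnegative integer powers of $\log|\sigma|$. Each $h_j^{ml}(y)$ has expansions of the same kind in $s=1-c_k/|y|$ as $s\to\pm0$.
\end{theorem}

Note that $\ve_0$ does not depend on $n$. Using \eqref{cone} for $d\le t^{1/2}$ and \eqref{inter} elsewhere, we obtain $u$ in the whole space up to $O(t^{-n})$ for any $n$. We do not determine the least possible $l_m$ for general $m$.

\subsection{The leading terms}
For $k\ne j$ we define
\[
A_{jk}(\omega)=\sum_{a,b=0}^3q_{jkk}^{ab}(\vec\omega_k)_a(\vec\omega_k)_b,\qquad \rho_{jk}(\omega)=A_{jk}(\omega)\int_\R P_k(\sigma,\omega)^2\,d\sigma .
\]
The integral measures the energy radiated by $u_k$ in the direction $\omega$. For a function $\rho$ on $\Sp^2$, let $\cM[\rho](\omega,z)$ be its mean over the circle $\{\theta\in\Sp^2;\,\theta\cdot\omega=z\}$ if $|z|\le1$, and $0$ if $|z|>1$. We set
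\begin{align}
H_j(t,x)&=\frac1r\sum_{k\ne j}\frac1{2c_jc_k}\int_0^t\cM[\rho_{jk}]\Bigl(\omega,\frac{r^2+c_k^2s^2-c_j^2(t-s)^2}{2c_krs}\Bigr)\frac{ds}s,\label{H}\\
L_j(\omega)&=\sum_{k>j}\frac1{2c_jc_k}\cM[\rho_{jk}]\Bigl(\omega,\frac{c_j}{c_k}\Bigr).\label{L}
\end{align}
The function $H_j$ is homogeneous of degree $-1$. Only the faster components contribute to $L_j$, and they do so at the Cherenkov angle $\arccos(c_j/c_k)$. Finally, let
\[
\Lambda_j=\log\bigl(2+\jb{t+r}/\jb{\sigma_j}\bigr).
\]

\begin{theorem}\label{T2}
Let $0<\ve\le\ve_0$ and $1\le j\le N$.

{\rm(1)} For $t\ge0$ and $x\ne0$,
\begin{equation}\label{M1}
r\pa u_j=\ve\vec\omega_jP_j(\sigma_j,\omega)+O\bigl(\ve\jb{t+r}^{-1}\Lambda_j\bigr).
\end{equation}

{\rm(2)} We have $\sigma P_j+\ve L_j=O(\jb\sigma^{-1}\log(2+|\sigma|))$. Define
\[
U_j(\sigma,\omega)=-\int_\sigma^{\pm\infty}\Bigl(P_j(s,\omega)+\frac{\ve L_j(\omega)}s\Bigr)ds\quad\text{for }\pm\sigma>0.
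\]
Then, uniformly for $t\ge2$, $x\ne0$ and $\sigma_j\ne0$,
\begin{equation}\label{M2}
ru_j=\ve U_j(\sigma_j,\omega)+\ve^2rH_j(t,x)+O\Bigl(\ve\,\frac{\log^2(t+r)}{t+r}\Bigr).
\end{equation}
There is also a smooth function $V_j$ with $\pa_\sigma V_j=P_j$ such that, as $r\to\infty$ with $(\sigma_j,\omega)$ fixed,
\begin{equation}\label{M3}
ru_j=\ve^2L_j(\omega)\log r+\ve V_j(\sigma_j,\omega)+o(1).
\end{equation}

{\rm(3)} If $A_{ik}\equiv0$ for all $i\ne k$, then $H_j=0$, $L_j=0$, $U_j=V_j$, and \eqref{K3} holds.
\end{theorem}

The first two terms on the right of \eqref{M2} may be singular on $\sigma_j=0$, but their singularities cancel. The hypothesis of (3) places no restriction on the quasilinear part of $R^{\rm II}$. Part (1) follows from the argument of \cite{Kat} once a logarithm is retained. What is new about it is its optimality, stated in Theorem~\ref{T3}.

Let $\|\phi(t)\|_{E,j}^2=\frac12\int(c_j^{-2}|\pa_t\phi|^2+|\nabla\phi|^2)\,dx$.

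\begin{corollary}\label{C}
Let $0<\ve\le\ve_0$. There are a finite energy solution $u_j^+$ of $\Box_ju_j^+=0$ and a number $\kappa_j\ge0$ such that, for $t\ge2$ and every $\eta>0$,
\[
\|(u_j-u_j^+)(t)\|_{E,j}=\ve^2\kappa_jt^{-1/2}+O(\ve t^{-1+\eta}).
\]
We have $\kappa_j=0$ if and only if $\rho_{jk}\equiv0$ for all $k\ne j$.
\end{corollary}

The last theorem shows that the logarithms above are necessary. It also tells exactly when $u_j$ behaves like a free wave.

\begin{theorem}\label{T3}
Let $0<\ve\le\ve_0$ and $1\le j\le N$.

{\rm(1)} The following are equivalent: {\rm(a)} $L_j\equiv0$; {\rm(b)} $ru_j$ is bounded; {\rm(c)} \eqref{M1} holds without the factor $\Lambda_j$. They hold for all data if $A_{jk}\equiv0$ for every $k>j$. Otherwise there is a set of data, open and dense in $C_0^\infty\times C_0^\infty$ for the energy norm, for each element of which they fail for all sufficiently small $\ve$.

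{\rm(2)} There is a function $U$ with $\sup_{x\ne0}|ru_j(t,x)-U(\sigma_j,\omega)|\to0$ as $t\to\infty$ if and only if $\rho_{jk}\equiv0$ for every $k\ne j$. This holds for all data if $A_{jk}\equiv0$ for every $k\ne j$. It fails for all sufficiently small $\ve$ if $A_{jk}\not\equiv0$ and $(f_k,g_k)\ne(0,0)$ for some $k\ne j$.

{\rm(3)} In general, $\log^2(t+r)$ in \eqref{M2} cannot be replaced by $o(\log^2(t+r))$.
\end{theorem}

After the preparations in Sections~\ref{S3} and \ref{S4}, we prove Theorem~\ref{T1} in Section~\ref{S5}, Theorem~\ref{T2} and Corollary~\ref{C} in Section~\ref{S6}, and Theorem~\ref{T3} in Section~\ref{S7}.

We write $X\ls Y$ for $X\le CY$ with $C$ independent of $\ve$ and of the point, and $X\simeq Y$ for $X\ls Y\ls X$. An estimate containing $\eta$ is asserted for every small $\eta>0$, with a constant depending on $\eta$.

\section{Vector Fields and Estimates of Arbitrary Order}\label{S3}

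Let $S=t\pa_t+x\cdot\nabla$, $\Omega=x\times\nabla$, $\Delta_\omega=\sum_i\Omega_i^2$, $Z=(S,\Omega,\pa)$ and $|\phi|_s=\sum_{|\alpha|\le s}|Z^\alpha\phi|$. We have $\Box_jS=(S+2)\Box_j$ and $\pa S=(S+1)\pa$, while $\Omega$ and $\pa$ commute with $\Box_j$. Let $Q$ be a null form for the speed $c_j$. Then $Z^\alpha Q(\phi,\psi)$ is a combination of such forms in $Z^{\alpha'}\phi$ and $Z^{\alpha''}\psi$ with $|\alpha'|+|\alpha''|\le|\alpha|$, and
\begin{equation}\label{nullest}
\jb r|Q(\phi,\psi)|\ls|\phi|_1|\pa\psi|+|\pa\phi||\psi|_1+\jb{\sigma_j}|\pa\phi||\pa\psi|
\end{equation}
(see \cite[Lemma~4.1]{Kat}). Our starting point is the following result of \cite{KY}, in the form recorded in \cite[Section~5]{Kat}. For small $\ve$ the solution is global and smooth, and
\begin{equation}\label{basic}
|u_j|_2\ls\ve\jb{t+r}^{-1}\Lambda_j,\qquad|\pa u_j|_1\ls\ve\jb r^{-1}\jb{\sigma_j}^{-1}.
\end{equation}
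We often use the inequality $\jb r\jb{\sigma_k}\gtrsim\jb{t+r}$.

Suppose that the data vanish for $r\ge M$, so that $u=0$ for $r\ge c_Nt+M$. Fix a smooth function $\chi$ with $\chi(t)=0$ for $t\le1$ and $\chi(t)=1$ for $t\ge2$. We put
\[
v=\ve^{-1}\chi(t)u,\qquad\cK=\{(t,x);\ t\ge1,\ r\le(2c_N+M)t\}.
\]
Then $v$ is supported in $\cK$, and
\begin{equation}\label{veq}
\Box_jv_j=\ve F_j(\pa v,\pa^2v)\quad\text{for }t\ge2.
\end{equation}
By \eqref{basic} and the standard Sobolev energy estimates, every derivative of $v$ is bounded for $t\le2$, uniformly in $\ve$. Hence the region $t\le2$ is harmless below.

\begin{lemma}\label{lin}
Let $\phi$ be smooth and supported in $\cK$, and let $t_*\le\infty$. The following statements hold on $\{t<t_*\}$, with constants independent of $t_*$.

{\rm(1)} If $\mu\in\R$ and $r|\Box_j\phi|\le t^\mu\jb r^{-1}w^{-1}$, then $|\phi|\ls t^{-1+\eta}(t^\mu+\jb{\sigma_j}^\mu)$.

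{\rm(2)} If in addition $\mu\ge0$ and $|\phi|_2\le t^{\mu-1}$, then $\jb r|\pa\phi|\ls t^{\mu+\eta}\jb{\sigma_j}^{-1}$.

{\rm(3)} If the hypotheses of {\rm(2)} hold with $w^{-1}$ replaced by $w_j^{-1}:=t^{-1}+\sum_{k\ne j}\jb{\sigma_k}^{-1}$, then $\jb r|\pa\phi|\ls t^{\mu-1+\eta}+\jb{\sigma_j}^{\mu-1+\eta}$.
\end{lemma}

\begin{proof}
As in John \cite{John}, the positivity of the fundamental solution gives
\[
|\phi(t,x)|\le\frac1{2c_jr}\int_0^t\int_{|r-c_j(t-\tau)|}^{r+c_j(t-\tau)}\lambda\sup_{|y|=\lambda}|\Box_j\phi(\tau,y)|\,d\lambda\,d\tau.
\]
The integrand is $\ls\tau^{\mu-1}(\jb\lambda^{-1}+\sum_k\jb{\lambda-c_k\tau}^{-1})$. On its support, $\alpha=c_j\tau+\lambda$ satisfies $\jb\alpha\simeq\tau$ and $|\sigma_j|\le\alpha\le c_jt+r$. Integrating first with $\alpha$ fixed, we get
\[
|\phi|\ls\frac1r\int_{|\sigma_j|}^{c_jt+r}\jb\alpha^{\mu-1}\log(2+\alpha)\,d\alpha.
\]
Considering $r\le c_jt/2$ and $r\ge c_jt/2$ separately, we obtain (1).

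Let $\pa_\pm=\pa_t\pm c_j\omega\cdot\nabla$. From $2c_jS=(c_jt+r)\pa_++(c_jt-r)\pa_-$ we get $\jb r|\pa\phi|\ls|\pa_-(r\phi)|+|\phi|_1$. We integrate
\begin{equation}\label{polar}
\pa_+\pa_-(r\phi)=r\Box_j\phi+c_j^2r^{-1}\Delta_\omega\phi
\end{equation}
backward along the line on which $(\sigma_j,\omega)$ is constant, until it meets $r=0$ or $t=0$. The value of $\pa_-(r\phi)$ at the end point is $O(\jb{\sigma_j}^{\mu-1})$, and the time variable satisfies $\tau\gtrsim\jb{\sigma_j}$ on the part of the line in $\cK$. Note also that $r^{-1}|\Delta_\omega\phi|\ls\jb r^{-1}|\phi|_2$.

In case (3), the right side of \eqref{polar} is $\ls\tau^{\mu-1}(\jb r^{-1}+\sum_{k\ne j}\jb{\sigma_k}^{-1})$. Its integral over $R\le\tau\le2R$ is $\ls R^{\mu-1}\log(2+R)$, and dyadic summation proves (3). In case (2) there is the further term $\tau^\mu\jb r^{-1}\jb{\sigma_j}^{-1}$, whose integral is $\ls t^{\mu+\eta}\jb{\sigma_j}^{-1}$.
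\end{proof}

The point of the next lemma is that one value of $\ve_0$ serves for all orders.

\begin{lemma}\label{allorders}
There is $\ve_0>0$ such that, for $0<\ve\le\ve_0$ and every $s$,
\[
|v_j|_s\ls t^{-1+\eta},\qquad|\pa v_j|_s\ls t^\eta\jb r^{-1}\jb{\sigma_j}^{-1}.
\]
\end{lemma}

\begin{proof}
Put $b_s(t)=\sup_x\sum_j\jb r\jb{\sigma_j}^{1/2}|\pa v_j|_s$. We claim that there is $\ve_1>0$, independent of $n$, $A$ and $t_*$, such that for $\ve\le\ve_1$ and $n\ge80$,
\begin{equation}\label{claim}
\ve b_n\le A\text{ on }[1,t_*)\quad\Longrightarrow\quad b_{n+1}\le C(n,A)\text{ on }[1,t_*).
\end{equation}
Assume the hypothesis of \eqref{claim}.

\emph{Step 1.} Suppose that $b_s\le Bt^\mu$, where $3\le s\le2n$, $\mu\ge0$ and $B\gtrsim1$. Then $r|\Box_jv_j|_{s-1}\ls Bt^\mu\jb r^{-1}w^{-1}$ by \eqref{veq}. Parts (1) and (2) of Lemma~\ref{lin} give
\begin{equation}\label{step1}
|v_j|_{s-1}\ls Bt^{\mu-1+\eta},\qquad|\pa v_j|_{s-3}\ls Bt^{\mu+\eta}\jb r^{-1}\jb{\sigma_j}^{-1}.
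\end{equation}
In particular, with $s=n$, $\mu=0$ and $B=A/\ve$,
\begin{equation}\label{low}
\ve|v_j|_{n-1}\ls t^{-1+\eta},\qquad\ve|\pa v_j|_{n-3}\ls t^\eta\jb r^{-1}\jb{\sigma_j}^{-1}.
\end{equation}

\emph{Step 2.} Suppose that $b_s\ls t^\mu$, where $4\le s\le2n-8$ and $\mu\ge0$. In each product occurring in $|F_j|_{s-4}$, we use \eqref{low} for the factor of lower order and \eqref{step1} for the other. We apply \eqref{nullest} to $N_j$, and we note that every other product contains a component $v_k$ with $k\ne j$. This gives $r|\Box_jv_j|_{s-4}\ls t^{\mu+\eta}\jb r^{-1}w_j^{-1}$. By Lemma~\ref{lin}(3),
\begin{equation}\label{descent}
b_{s-4}\ls t^{\max\{\mu-1/3,\,0\}}.
\end{equation}

\emph{Step 3.} Let $e_s^2=\sum_{|I|\le s}\|\pa Z^Iv(t)\|_{L^2}^2$, where $I$ runs over all ordered words in the eight vector fields, and let $e_{-1}=0$. We commute \eqref{veq} with $Z^I$ and keep the symmetric principal terms $(\pa v)\pa^2Z^Iv$ on the left. Since $\ve|\pa v|_1\ls\ve/t$ by \eqref{basic}, the usual quasilinear energy norm $\tilde e_s$ is equivalent to $e_s$, uniformly in $s$.

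The remaining terms of top order occur only for $|I|=s$, and they are of two types. There are boundedly many terms of size $C\ve|\pa v|_1|\pa Z^Iv|$. For each of the $s$ positions in $I$, there are boundedly many terms of size $C\ve|\pa v|_1|\pa^2Z^{I'}v|$, where $I'$ is $I$ with that letter deleted. Here $C$ does not depend on $s$. For a fixed position, the map $I\mapsto I'$ is eight to one. Hence, with $K$ independent of $s$, $n$ and $A$,
\[
\tilde e_s'\le K(s+1)\ve t^{-1}\tilde e_s+C_s\,\ve\sup_x|\pa v|_{[(s+1)/2]}\;e_{s-1},\qquad t\ge2.
\]
For $s\le2n-6$ the last term is $\ls t^{-1+\eta}e_{s-1}$ by \eqref{low}. Gronwall's lemma and induction on $s$ give $e_s\ls t^{K(s+1)\ve+\eta}$.

Choose $\ve_1\le1/(48K)$. The Sobolev inequality yields $b_{2n-8}\ls t^{3/2}e_{2n-6}\ls t^{2+n/24}$. After at most $7+n/8$ applications of \eqref{descent}, we find that $b_s\ls1$ for some $s\ge3n/2-36\ge n+1$. This proves \eqref{claim}.

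Now take $\ve_0\le\ve_1$ with $\ve_0C(80,1)\le1/2$. By continuity in $t$, \eqref{claim} shows that $b_{81}\ls1$ for all times. By induction on $n$, it then shows that $b_n\ls1$ for every $n$. The lemma follows from \eqref{step1}.
\end{proof}

\begin{lemma}\label{conormal}
For all multi-indices $\alpha$ and $\beta$ we have $|\pa^\beta\pa Z^\alpha v_j|\ls t^{-1+\eta}\jb{\sigma_j}^{-1}w^{-|\beta|}$.
\end{lemma}

\begin{proof}
We use two inequalities. In $\cK\cap\{r\ge c_1t/4\}$ we have the pointwise estimate of Klainerman--Sideris \cite{KS},
\begin{equation}\label{KSi}
\jb{\sigma_j}|\pa^2\phi|\ls|\pa\phi|_1+t|\Box_j\phi|.
\end{equation}
In the coordinates $\log t$ and $y=x/t$, the operator $3S^2-t^2\Box_j$ has coefficients independent of $t$. Its principal symbol $3\xi_0^2-(\xi_0-y\cdot\xi)^2+c_j^2|\xi|^2$ is elliptic for $|y|\le c_1/2$. So the interior $W^{2,5}$ estimate gives, for $r\le c_1t/4$,
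\begin{equation}\label{ell}
t|\pa\phi(t,x)|\ls\sup_{{\mathcal Q}}|\phi|_2+t^2\|\Box_j\phi\|_{L^5({\mathcal Q})},
\end{equation}
where ${\mathcal Q}=[\log t-1,\log t+1]\times\{|y|\le c_1/2\}$ in these coordinates.

Let $\beta=0$. For $r\ge c_1t/4$ the assertion is contained in Lemma~\ref{allorders}. That lemma also gives $t^2|\Box_jZ^\alpha v_j|\ls t^\eta\jb r^{-2}$ in ${\mathcal Q}$. Hence \eqref{ell} yields $|\pa Z^\alpha v|\ls t^{-8/5+\eta}$ for $r\le c_1t/2$. Then $t^2|\Box_jZ^\alpha v_j|\ls t^{-1}$ there, and a second use of \eqref{ell} settles the case $\beta=0$.

Suppose that the assertion holds for $|\beta|\le i$ and all $\alpha$. Counting one derivative in $\pa^2v$ as a member of $Z$, we get $|\pa^\beta Z^\alpha\Box_jv_j|\ls t^{-2+\eta}w^{-2-i}$ for $|\beta|=i$. We apply \eqref{KSi} to $\pa^\beta Z^\alpha v_j$ and \eqref{ell} to $\pa^\beta\pa Z^\alpha v_j$. This gives the assertion for $i+1$.
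\end{proof}

\section{Asymptotics for Inhomogeneous Wave Equations}\label{S4}

\subsection{Classes of functions}
On $\Gamma_k$ we use the coordinates $(r,\sigma,\omega)$ with $\sigma=\sigma_k$. We write $T=r\pa/\pa r$, the derivative being taken with $(\sigma,\omega)$ fixed. Then
\begin{gather}
S=T+\sigma\pa_\sigma,\qquad\pa=\vec\omega_k\pa_\sigma+r^{-1}\cD,\qquad\cD=(0,\ \omega T-\omega\times\Omega),\label{frame}\\
\Box_j=(c_k^2-c_j^2)\pa_\sigma^2-2c_j^2r^{-1}(T+1)\pa_\sigma-c_j^2r^{-2}\bigl(T(T+1)+\Delta_\omega\bigr).\label{box}
\end{gather}

By a function on $\cK$ we mean a smooth function on $\R^{1+3}$ supported in $\cK$. Let $D$ be $\cK$ or $\Gamma_k$, and let $m,b$ be integers. The class $\cA^{m,b}(D)$ consists of the smooth functions with
\[
|\pa^\beta Z^\alpha\phi|\ls t^{-m+\eta}w^{m-b-|\beta|}\quad\text{for all }\alpha,\beta,\eta.
\]
By \eqref{frame}, on $\Gamma_k$ this is equivalent to $|\pa_\sigma^iT^l\Omega^\alpha\phi|\ls r^{-m+\eta}\jb\sigma^{m-b-i}$ for all $i,l,\alpha,\eta$. Outside the sets $\Gamma_k$ we have $w\simeq t$, and $m$ plays no role. Lemmas~\ref{allorders} and \ref{conormal} give
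\begin{equation}\label{start}
v_j\in\cA^{1,1}(\cK),\qquad\pa v_j\in\cA^{2,2}(\Gamma_k)\quad(k\ne j).
\end{equation}

Let $\Sigma^\mu$ be the class of smooth functions on $\R\times\Sp^2$ with $|\pa_\sigma^i\Omega^\alpha a|\ls\jb\sigma^{\mu-i+\eta}$ for all $i,\alpha,\eta$. A \emph{term of order $m$ and weight $b$} is a function
\[
r^{-m}(\log r)^la(\sigma,\omega),\qquad l\in\{0,1,2,\dots\},\quad a\in\Sigma^{m-b}.
\]
It belongs to $\cA^{m,b}(\Gamma_k)$. Let $\cE^{n,b}(\Gamma_k)$ be the class of functions which are finite sums of terms of weight $b$ modulo $\cA^{n,b}(\Gamma_k)$. Let $\cE^{n,b}(\cK)$ consist of the elements of $\bigcup_m\cA^{m,b}(\cK)$ which lie in $\cE^{n,b}(\Gamma_k)$ for all $k$. Letting $r\to\infty$ with $(\sigma,\omega)$ fixed, we see that the terms of order less than $n$ are uniquely determined, and that
\begin{equation}\label{cap}
\cE^{n,b'}\cap\cA^{m,b}\subset\cA^{m,b'}\quad\text{for }m\le n.
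\end{equation}

The classes $\cA$ and $\cE$ decrease in both indices. They are preserved by $S$ and $\Omega$, and $\pa$ raises the second index by one. On $\Gamma_k$ they are also preserved by $T$ and by multiplication with smooth functions of $\omega$, while multiplication with $r^{-1}$ raises both indices by one.

Let $\Pi_b$ be the set of finite products of polynomials $z+q$ with integers $q\ge b$. For functions depending on $\ve$, all constants, numbers of terms and polynomials are required to be independent of $\ve$. Every argument below respects this convention.

We recall an elementary fact about Euler equations. Let $p$ be a polynomial with integer roots, and let $\gamma$ be a real number which is not an integer. Suppose that $|p(\lambda\pa_\lambda)y|\le B\lambda^{-\gamma}$ for $\lambda\ge1$, and that the Cauchy data of $y$ at $\lambda=1$ are bounded by $B$. Then
\begin{equation}\label{euler}
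y(\lambda)=\sum_{q,l}y_{ql}\lambda^{-q}(\log\lambda)^l+O(B\lambda^{-\gamma}),\qquad|y_{ql}|\ls B.
\end{equation}
Here $-q$ runs over the roots of $p$ with $q<\gamma$, and $l$ is less than the multiplicity of $-q$. We mostly use this on rays from the origin which lie on none of the cones. On such a ray $d/t$ is constant, and $S=\lambda\pa_\lambda$ with $\lambda=d$.

\begin{lemma}\label{interp}
{\rm(1)} If $\phi\in\cA^{m,b}(\cK)$ and $|\phi|\ls t^{-m'+\eta}w^{m'-b'}$, then $\phi\in\cA^{m',b'}(\cK)$.

{\rm(2)} If $\phi\in\cA^{1,b'}$ and $\phi\in\cE^{n,b}$ for all $n$, then $\phi\in\cE^{n,b'}$ for all $n$.
\end{lemma}

\begin{proof}
(1) We use the coordinates $(\log r,\operatorname{arsinh}\sigma,\omega)$ near $\Gamma_k$, and $(\log t,x/t)$ elsewhere. The classes are then defined by one common weight for all coordinate derivatives. On boxes of a fixed small size the weights are comparable to constants, and the two weights in question differ by at most a fixed power of $t$. The assertion follows from $\|\phi\|_{C^i}\ls\|\phi\|_{C^0}^{1-i/I}\|\phi\|_{C^I}^{i/I}$ with $I$ large.

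(2) It suffices to work on $\Gamma_k$. Let $\phi_n$ be the sum of the terms of order less than $n$. The coefficient $a$ of a term of order $m<n$ can be written as $r^m\sum_i\pi_i(\log r)T^i\phi_n$ with polynomials $\pi_i$. Hence
\[
|\pa_\sigma^i\Omega^\alpha a|\ls r^{m+\eta}\jb\sigma^{-i}\bigl(r^{-1}\jb\sigma^{1-b'}+r^{-n}\jb\sigma^{n-b}\bigr).
\]
Take $r=\delta^{-1}\jb\sigma^{1+\theta}$ with $\theta>0$ small, and then take $n$ large. This shows that $a\in\Sigma^{m-b'}$. In particular $\phi-\phi_n\in\cA^{1,b'}$. Where $r\le\delta^{-1}\jb\sigma^{1+\theta}$, this gives the bounds defining $\cA^{n,b'}$ up to a factor $r^{n\theta}$. In the remaining region those bounds follow from $\phi-\phi_{n'}\in\cA^{n',b}$ with $n'$ large. Since $\theta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Integration of expansions}
We say that $\phi$ has a \emph{trace expansion of order $n$} if $\phi|_{\sigma=0}$ is a finite sum of functions $r^{-m}(\log r)^la(\omega)$ with smooth $a$, plus a remainder which is $O(r^{-n+\eta})$ together with all its $T$ and $\Omega$ derivatives.

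\begin{lemma}\label{integ}
Let $\phi\in\cA^{1,b}(\Gamma_k)$ and $n\ge1$. Each of the following conditions implies that $\phi\in\cE^{n,b}(\Gamma_k)$.

{\rm(1)} $(T+1)\phi\in\cE^{n,b}$.

{\rm(2)} $\pa_\sigma\phi\in\cE^{n,b+1}$, and either $n\le b$ or $\phi$ has a trace expansion of order $n$.

{\rm(3)} $p(S)\phi\in\cE^{n,b}$ for some $p\in\Pi_b$.
\end{lemma}

\begin{proof}
We may assume that $n\ge2$.

(1) The operator $T+1$ maps the sums of terms of given order and weight onto themselves. If $z\in\cA^{n,b}$, then $\tilde z=-r^{-1}\int_r^\infty z\,dr'$ lies in $\cA^{n,b}$ and satisfies $(T+1)\tilde z=z$. After subtracting these solutions, we are left with a function $r^{-1}a(\sigma,\omega)\in\cA^{1,b}$. Taking $r=\jb\sigma/\delta$ shows that $a\in\Sigma^{1-b}$.

(2) Let $n\le b$. Write $\pa_\sigma\phi=\sum_{m<n}\sum_lr^{-m}(\log r)^la_{ml}+z$ with $z\in\cA^{n,b+1}$. We integrate over $|\sigma|\le\delta r$, and use that $\phi=O(r^{-b+\eta})$ at the end points. This gives
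\[
\sum_{m<n}\sum_lr^{-m}(\log r)^l\int_\R a_{ml}\,d\sigma=O(r^{-n+\eta}).
\]
So all the integrals vanish, and $a_{ml}$ has a primitive in $\Sigma^{m-b}$. We subtract the corresponding terms from $\phi$, and integrate $z$ from the nearer of the two boundaries $\sigma=\pm\delta r$. The result is $O(r^{-n+\eta}\jb\sigma^{n-b})$. The same holds for its $T$ and $\Omega$ derivatives, and its $\sigma$ derivative is $z$. Hence it lies in $\cA^{n,b}$.

Let $n>b$. By the case just proved, we may subtract terms and assume that $\phi\in\cA^{b,b}$. Then $\phi|_{\sigma=0}$ and $\pa_\sigma\phi$ contain only orders $m\ge b$. For these orders, $\Sigma^{m-b}$ contains the smooth functions of $\omega$ and the primitives $\int_0^\sigma$ of elements of $\Sigma^{m-b-1}$. The remainders behave in the same way, so the assertion follows from $\phi=\phi|_{\sigma=0}+\int_0^\sigma\pa_\sigma\phi\,d\sigma'$.

(3) It suffices to treat $p(z)=z+q$ with $q\ge b$. First let $n\le b$. If $G$ is a term of order $m<n$ and weight $b$, then
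\[
\tilde G=\int_0^1\lambda^{q-1}G(\lambda r,\lambda\sigma,\omega)\,d\lambda
\]
solves $(S+q)\tilde G=G$. Since $\jb{\lambda\sigma}\ge\lambda\jb\sigma$ and $\lambda^{q-b-1+\eta}$ is integrable, $\tilde G$ is a sum of terms of the same order and weight. We may therefore assume that $(S+q)\phi=z\in\cA^{n,b}$. Then
\[
\phi=r^{-q}\phi(1,\sigma/r,\omega)+\int_{1/r}^1\lambda^{q-1}z(\lambda r,\lambda\sigma,\omega)\,d\lambda=O\bigl(r^{-n+\eta}\jb\sigma^{n-b}\bigr).
\]
This also applies to $\pa_\sigma^iT^l\Omega^\alpha\phi$, with $(q,b)$ replaced by $(q+i,b+i)$.

For $n>b$ we use induction on $n-b$. Since $(S+q+1)\pa_\sigma\phi\in\cE^{n,b+1}$, the induction hypothesis gives $\pa_\sigma\phi\in\cE^{n,b+1}$. On $\sigma=0$ we have $S=T$. Hence the trace of $\phi$ solves an Euler equation, and it has an expansion of order $n$. Now (2) applies.
\end{proof}

For $m\ge1$ and $n,n'\ge0$ we define
\[
\cP^{m,b}_{n,n'}=\{\phi\in\cA^{m,b};\ p(S)\phi\in\cE^{m+n,\,b+n'}\text{ for some }p\in\Pi_b\}.
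\]
This is a vector space, and $\cP^{m,b+1}_{n,n'}\subset\cP^{m,b}_{n,n'}$. The operators listed after \eqref{cap} act on its upper indices in the same way as on those of $\cA^{m,b}$.

\begin{lemma}\label{prod}
If $\phi_i\in\cP^{m_i,b_i}_{n,n'}$ for $i=1,2$, then $\phi_1\phi_2\in\cP^{m_1+m_2,\,b_1+b_2}_{n,n'}$.
\end{lemma}

\begin{proof}
Let $p_i$ be a polynomial belonging to $\phi_i$. By Lemma~\ref{integ}(3) and \eqref{cap},
\[
S^l\phi_i\in\cA^{m_i,b_i}\cap\cE^{m_i+n,b_i},\qquad S^lp_i(S)\phi_i\in\cA^{m_i,b_i+n'}\cap\cE^{m_i+n,b_i+n'}
\]
for all $l$. Take $p\in\Pi_{b_1+b_2}$ vanishing to high order at every sum of a root of $p_1$ and a root of $p_2$. Then $p(z_1+z_2)$ lies in the ideal generated by $p_1(z_1)$ and $p_2(z_2)$. By the Leibniz rule, $p(S)(\phi_1\phi_2)$ is a combination of the products $(S^lp_1(S)\phi_1)(S^{l'}\phi_2)$ and $(S^l\phi_1)(S^{l'}p_2(S)\phi_2)$. Multiplying out the expansions, we see that they all lie in $\cE^{m_1+m_2+n,\,b_1+b_2+n'}$.
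\end{proof}

\subsection{The wave operator}
The first lemma turns decay between the cones into an expansion at a cone.

\begin{lemma}\label{W}
Let $b\ge1$, $\phi\in\cA^{1,b}(\Gamma_k)$ and $\Box_j\phi\in\cE^{b+1,b+2}(\Gamma_k)$. Then $\phi\in\cE^{b,b}$. If $k\ne j$, or if $\Box_j\phi\in\cE^{b+2,b+2}$, then also $\pa\phi\in\cE^{b+1,b+1}$.
\end{lemma}

\begin{proof}
Suppose that $\phi\in\cE^{m,b}$ with $1\le m\le b$; this is true for $m=1$. If $k\ne j$, then \eqref{box} gives $\pa_\sigma^2\phi\in\cE^{m+1,b+2}$. If $k=j$ and $\Box_j\phi\in\cE^{m+2,b+2}$, it gives $(T+1)\pa_\sigma\phi\in\cE^{m+1,b+1}$. In either case $\pa_\sigma\phi\in\cE^{m+1,b+1}$ by Lemma~\ref{integ}. For $m<b$, part (2) of that lemma yields $\phi\in\cE^{m+1,b}$, and we repeat the argument. For $m=b$, the last assertion follows from \eqref{frame}.
\end{proof}

The second lemma works in the opposite direction. Choose $\zeta\in C_0^\infty(-\delta,\delta)$ equal to $1$ near $0$, and put $\chi_k=\chi(t)\chi(r)\zeta(\sigma_k/r)$. If $\psi$ is a term of weight $b$ and order at least $1$, then $\chi_k\psi\in\cA^{1,b}(\cK)$, and $(1-\chi_k)\psi\in\cA^{n,b}(\Gamma_k)$ for every $n$.

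\begin{lemma}\label{G}
Let $b\ge1$ and $\phi\in\cA^{1,1}(\cK)$.

{\rm(1)} If $\Box_j\phi\in\cA^{b+1,b+2}(\cK)$, then $\phi\in\cA^{1,b}(\cK)$.

{\rm(2)} If $\Box_j\phi\in\cA^{2,b+2}(\cK)\cap\cE^{b+1,b+2}(\cK)$, then $p(S)\phi\in\cA^{1,b}(\cK)$ for some $p\in\Pi_1$.
\end{lemma}

\begin{proof}
Lemma~\ref{lin}(1) with $\mu=1-b+\eta$ and Lemma~\ref{interp}(1) prove (1).

For (2) we construct, for $m=2,\dots,b+1$, a polynomial $p\in\Pi_1$ and a function $\psi\in\cA^{1,b}(\cK)$ such that
\[
G:=\Box_j\bigl(p(S)\phi-\psi\bigr)\in\cA^{m,b+2}\cap\cE^{b+1,b+2}.
\]
The case $m=b+1$, together with (1), finishes the proof. For $m=2$ we take $p=1$ and $\psi=0$.

Suppose that $p$ and $\psi$ have been found for some $m\le b$. Let $G_k$ be the sum of the terms of order $m$ of $G$ on $\Gamma_k$. We have
\[
(S+m+1)\bigl(r^{-m}(\log r)^la\bigr)=\pa_\sigma\bigl(r^{-m}(\log r)^l\sigma a\bigr)+l\,r^{-m}(\log r)^{l-1}a
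\]
and $(S+1)\pa_\sigma=\pa_\sigma S$. Let $\pi(z)=(z+m+1)^\kappa(z+m+2)^\kappa$ with $\kappa$ large. It follows that $\pi(S)G_k=\pa_\sigma^2\tilde G_k$, where $\tilde G_k$ is a sum of terms of order $m$ and weight $b$.

For $k\ne j$ put $\psi_k=\tilde G_k/(c_k^2-c_j^2)$. For $k=j$ choose a sum $\psi_j$ of terms of order $m-1$ and weight $b$ with $-2c_j^2(T+1)\psi_j=r\pa_\sigma\tilde G_j$. By \eqref{box}, in both cases $\Box_j\psi_k-\pi(S)G_k$ is a sum of terms of weight $b+2$ and order greater than $m$. Therefore $\pi(z-2)p(z)\in\Pi_1$ and $\pi(S-2)\psi+\sum_k\chi_k\psi_k$ have the required property for $m+1$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S5}

Inserting \eqref{frame} into the null forms, we obtain the following description of the nonlinearity.

\smallskip
\noindent(N)\quad\emph{On $\Gamma_j$, $F_j(\pa v,\pa^2v)$ is a sum of products $XY$ with coefficients smooth in $\omega$. Here $X$ is a component of $\pa v$ or $\pa^2v$, and $Y$ is a component of $r^{-1}\cD v_j$, $r^{-1}\cD\pa v_j$, $\pa v_i$ or $\pa^2v_i$ with $i\ne j$.}
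\smallskip

We show by induction on $n\ge0$ that there is $p\in\Pi_1$ with
\begin{equation}\label{J}
p(S)v_j\in\cA^{1,n+1}(\cK),\qquad\Box_jp(S)v_j\in\cE^{n+2,n+3}(\cK)\qquad(1\le j\le N).
\end{equation}
For $n=0$ this follows from \eqref{start} with $p=1$. Note that \eqref{J} persists when $p$ is multiplied by an element of $\Pi_1$, and that $\Box_jp(S)=p(S+2)\Box_j$.

Assume \eqref{J}. Lemma~\ref{W} with $b=n+1$ gives
\begin{equation}\label{J2}
p(S)v_j\in\cE^{n+1,n+1}(\cK),\qquad p(S+1)\pa v_j\in\cE^{n+2,n+2}(\Gamma_k)\quad(k\ne j).
\end{equation}
In view of \eqref{start}, the factors in (N) satisfy $X\in\cP^{1,2}_{n,n}$ and $Y\in\cP^{2,2}_{n,n}$. Hence $\Box_jv_j\in\cP^{3,4}_{n,n}(\Gamma_j)$ by Lemma~\ref{prod}. After enlarging $p$, we have $\Box_jp(S)v_j\in\cE^{n+3,n+3}(\Gamma_j)$. By Lemma~\ref{W}, the second half of \eqref{J2} now holds for $k=j$ as well.

Thus $\pa v,\pa^2v\in\cP^{1,2}_{n+1,n}(\cK)$, and Lemma~\ref{prod} gives $\Box_jv_j\in\cP^{2,4}_{n+1,n}(\cK)$. Enlarging $p$ again and using \eqref{cap}, we obtain
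\[
\Box_jp(S)v_j\in\cA^{2,n+4}(\cK)\cap\cE^{n+3,n+4}(\cK).
\]
Lemma~\ref{G}(2) with $b=n+2$ yields \eqref{J} for $n+1$. The induction is complete.

By \eqref{J2} and Lemma~\ref{integ}(3), we have $v_j\in\cE^{n+1,1}(\cK)$ for every $n$. This is \eqref{cone}.

Next we apply \eqref{euler} to $v_j$ on each ray, with $B=C(d/t)^{1-\eta}$ and $\gamma=n+1-\eta$. This gives \eqref{inter}, and the coefficients do not depend on $n$ by uniqueness. Derivatives in $y=x/t$ commute with $S$ and satisfy the same bounds locally in $y$. Hence the $h_j^{ml}$ are smooth, and \eqref{inter} may be differentiated term by term. The uniform bounds for the differentiated remainders follow by applying \eqref{euler} to $\pa^\beta S^i\Omega^\alpha v_j$ and $p(z+|\beta|)$.

It remains to expand the coefficients. Let $m\le n$. By \eqref{J2}, the coefficients of
\[
p(S)\sum_lr^{-m}(\log r)^la_{jk}^{ml}
\]
lie in $\Sigma^{m-n-1}$. This is a triangular system of Euler equations in $\sigma$, with diagonal $p(\sigma\pa_\sigma-m)$. Since $n$ is arbitrary, \eqref{euler} gives the expansions of $a_{jk}^{ml}$.

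On $\Gamma_k$ we have $s=\sigma/r$ and $c_kt=r(1-s)$. So the $m$-th group of terms in \eqref{inter} can be rewritten as $\sum_lr^{-m}(\log r)^l\tilde h^{ml}(s,\omega)$, and it suffices to expand the $\tilde h^{ml}$. Choose $\pi\in\Pi_1$ such that $\pi(T)$ annihilates the terms of $v_j$ of order at most $n$. Then $\pi(T)v_j\in\cA^{n+1,1}$, and $p(S)\pi(T)v_j\in\cA^{n+1,n+1}$ by \eqref{J2} and \eqref{cap}. We apply \eqref{euler} on rays with $B=C|s|^{n+1-\eta}$. It shows that the coefficients of $\pi(T)\sum_lr^{-m}(\log r)^l\tilde h^{ml}$ are $O(|s|^{n+1-m-\eta})$. This is a triangular Euler system in $s$, with diagonal $\pi(-s\pa_s-m)$, and we conclude as before. \qed

\section{Proof of Theorem~\ref{T2} and Corollary~\ref{C}}\label{S6}

\begin{proof}[Proof of Theorem~\ref{T2}\,{\rm(1)}]
We follow \cite[Section~5]{Kat}. If $t\le2$ or $r\le c_1t/2$, both $r\pa u_j$ and $\ve P_j$ are $O(\ve\jb{t+r}^{-1})$ by \eqref{basic} and \eqref{K2}. In the remaining region, \eqref{nullest}, \eqref{basic} and \eqref{polar} give
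\begin{gather*}
|\pa_+\pa_-(rv_j)|\ls\jb{t+r}^{-1}\Bigl(|v_j|_2+\jb{t+r}^{-1}+\sum_{k\ne j}\jb{\sigma_k}^{-2}\Bigr).
\end{gather*}
The formula for $2c_jS$ in the proof of Lemma~\ref{lin} gives
\[
\bigl|r\pa v_j+(2c_j)^{-1}\vec\omega_j\pa_-(rv_j)\bigr|\ls|v_j|_1+|\sigma_j||\pa v_j|\ls|v_j|_1+\jb{t+r}^{-1}.
\]
We insert $|v_j|_2\ls\jb{t+r}^{-1}\Lambda_j$, and integrate the first inequality to infinity with $(\sigma_j,\omega)$ fixed. By \eqref{K1} the limit of $\pa_-(rv_j)$ is $-2c_jP_j$, and \eqref{M1} follows. Note that $\Lambda_j$ enters only through $|v_j|_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}\,{\rm(2)} and {\rm(3)}]
Put $\nu=1$ for part (2) and $\nu=0$ for part (3). Let $\phi_j=(S+1)v_j$.

\emph{Step 1: the first terms.} We compare Theorem~\ref{T1} with \eqref{basic} and \eqref{K1}. On $\Gamma_j$, the part of order $1$ of $v_j$ has the form
\[
r^{-1}\bigl(\ell_j(\omega)\log r+V_j(\sigma,\omega)\bigr),\qquad\pa_\sigma V_j=P_j\in\Sigma^{-1}.
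\]
On $\Gamma_k$ with $k\ne j$, it has the form $r^{-1}a(\omega)$, and the terms of order $2$ of $\pa v_j$ and $\pa^2v_j$ contain no logarithm. Also $h_j^{1l}=0$ for $l\ge1$, so $\phi_j\in\cA^{1,2}(\cK)$ by \eqref{inter}. By Lemma~\ref{interp}(2), $\phi_j\in\cE^{n,2}$ for all $n$. Hence
\begin{equation}\label{Phi}
\Phi_j:=\ell_j+\sigma P_j\in\Sigma^{-1},\quad\phi_j-r^{-1}\Phi_j\in\cA^{2,2}(\Gamma_j),\quad\phi_j\in\cA^{2,2}(\Gamma_k)\ \ (k\ne j).
\end{equation}
It follows that
\begin{equation}\label{lim}
h_j(t,x):=\lim_{\lambda\to\infty}\lambda v_j(\lambda t,\lambda x)=v_j(t,x)+\int_1^\infty\phi_j(\lambda t,\lambda x)\,d\lambda
\end{equation}
exists locally uniformly in $\{t>0,\ \sigma_j\ne0\}$. By \eqref{basic} and dominated convergence, the limit also holds in $L^1_{\rm loc}(\R^{1+3})$, with $h_j=0$ for $t\le0$.

\emph{Step 2: identification of $h_j$ and $\ell_j$.} By Step 1 and (N), there are smooth functions $\tilde A_{jk}(\omega)$ such that
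\[
\Box_jv_j-\ve\sum_{k\ne j}\chi_kr^{-2}\bigl(A_{jk}P_k^2+\tilde A_{jk}P_k\pa_\sigma P_k\bigr)(\sigma_k,\omega)\in\cA^{3,4}(\cK).
\]
An element of $\cA^{3,4}(\cK)$ has $L^1(\R^3)$ norm $O(t^{-1+\eta})$, and $\int P_k\pa_\sigma P_k\,d\sigma=0$. We test against $\lambda^{-1}\varphi(t/\lambda,x/\lambda)$ with $\varphi\in C_0^\infty(\R^{1+3})$ and let $\lambda\to\infty$. This gives $\Box_jh_j=\ve\mu_j$, where
\[
\langle\mu_j,\varphi\rangle=\sum_{k\ne j}\int_0^\infty\!\int_{\Sp^2}\rho_{jk}(\theta)\varphi(s,c_ks\theta)\,dS_\theta\,ds.
\]
Thus $h_j$ is the convolution of $\ve\mu_j$ with the forward fundamental solution. For $t>0$ the latter is $(2\pi c_j)^{-1}\delta_0(c_j^2t^2-r^2)$, where $\delta_0$ is the Dirac measure. Since
\[
\int_{\Sp^2}\rho(\theta)\,\delta_0\bigl(B(\omega\cdot\theta-z)\bigr)dS_\theta=2\pi B^{-1}\cM[\rho](\omega,z)\qquad(B>0),
\]
taking $B=2c_krs$ we find $h_j=\ve H_j$. Both sides are continuous where $r\sigma_j\ne0$, so the identity holds pointwise there.

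Fix $t$ and let $\sigma_j\to0$. The integrand of \eqref{H} vanishes unless $s\ge|\sigma_j|/(c_j+c_k)$, and the second argument of $\cM$ equals $c_j/c_k+O(|\sigma_j|/s+s/t)$. The function $\cM[\rho_{jk}](\omega,\cdot)$ is bounded, and it is Lipschitz near $c_j/c_k\ne1$. Therefore $rH_j=-L_j\log|\sigma_j|+O(1)$. On the other hand, \eqref{Phi} and \eqref{lim} give $rh_j=-\ell_j\log|\sigma_j|+O(1)$. Hence $\ell_j=\ve L_j$, which proves \eqref{M3}.

Moreover $U_j(\sigma,\omega)=-\int_1^\infty\Phi_j(\lambda\sigma,\omega)\lambda^{-1}d\lambda$, so that
\begin{equation}\label{rem}
rv_j-U_j-\ve rH_j=-\int_1^\infty(r\phi_j-\Phi_j)(\lambda t,\lambda x)\frac{d\lambda}\lambda,
\end{equation}
where $U_j$ and $\Phi_j$ are evaluated at $(\sigma_j,\omega)$. To estimate this integral sharply, we must count the logarithms at the next order.

\emph{Step 3: a cancellation.} We work on $\Gamma_k$. The letter $e$ stands for various smooth functions of $\omega$ which vanish when $\nu=0$. Among the factors $Y$ in (N) for $F_k$, only $r^{-1}\cD v_k$ has a logarithm at order $2$, namely $e\,r^{-2}\log r$. So the logarithmic part of $\Box_kv_k$ at order $3$ is $r^{-3}\log r\,(eP_k+e\pa_\sigma P_k)$. Comparing the terms of order $3$ by means of \eqref{box}, we get
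\[
\pa_\sigma a_{kk}^{2l}=0\quad(l\ge2),\qquad\pa_\sigma a_{kk}^{21}=e+eP_k+e\pa_\sigma P_k.
\]
Hence the logarithmic part of $\pa v_k$ at order $2$ is $r^{-2}\log r\,(e+eP_k+e\pa_\sigma P_k)$. That of $\pa^2v_k$ is obtained by applying $\vec\omega_k\pa_\sigma$ to it. Consequently, for every $j$, the logarithmic part of $\Box_jv_j$ at order $3$ is $r^{-3}(\log r)\,a$, where $a\in eP_k+\Sigma^{-2}$, and $a=0$ if $\nu=0$. By \eqref{Phi}, $\sigma P_k$ has the same limit at $\sigma=+\infty$ and $\sigma=-\infty$. More precisely, $\sigma a\in e+\Sigma^{-1}$, and so
\begin{equation}\label{cancel}
\pa_\sigma(\sigma a)\in\pa_\sigma\Sigma^{-1}.
\end{equation}

\emph{Step 4: the function $\Psi_j:=(S+2)^{1+\nu}\phi_j$ lies in $\cE^{n,3}(\cK)$ for all $n$.} Let $G=(S+4)^\nu\Box_jv_j$, so that $\Box_j\Psi_j=(S+3)(S+4)G$. We have $G\in\cA^{2,5}$. For $\nu=1$, this follows from $(S+2)\pa v=\pa\phi\in\cA^{1,3}$ and $\pa^2v\in\cA^{1,3}$. For $\nu=0$, all the $h_i$ vanish, and hence $v\in\cA^{1,2}$. By Lemma~\ref{interp}(2) and Step 3, on $\Gamma_k$ we have
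\begin{equation}\label{Gexp}
G-r^{-2}G_2-r^{-3}(G_{30}+G_{31}\log r)\in\cA^{4,5},\qquad G_2\in\Sigma^{-3},\quad G_{30}\in\Sigma^{-2}.
\end{equation}
Here $G_{31}\in\pa_\sigma\Sigma^{-1}$ by \eqref{cancel}, and $G_{31}=0$ if $\nu=0$. By (N), $G_2=0$ if $k=j$. We compute
\begin{align*}
(S+3)(S+4)(r^{-2}G_2)&=r^{-2}\pa_\sigma^2(\sigma^2G_2),\\
(S+4)\bigl(r^{-3}(G_{30}+G_{31}\log r)\bigr)&=r^{-3}\bigl(\pa_\sigma(\sigma G_{30})+G_{31}+\pa_\sigma(\sigma G_{31})\log r\bigr).
\end{align*}
Put $\psi_k=(c_k^2-c_j^2)^{-1}r^{-2}\sigma^2G_2$ for $k\ne j$, and $\psi_j=0$. By \eqref{box},
\[
\Box_j(\Psi_j-\psi_k)-\pa_\sigma\tilde G_k\in\cA^{4,5}(\Gamma_k),
\]
where $\tilde G_k$ is a sum of terms of order $3$ and weight $4$. For $k\ne j$ we solve $(c_k^2-c_j^2)\pa_\sigma\tilde\psi_k=\tilde G_k$ by terms of order $3$ and weight $3$. This is possible because elements of $\Sigma^{-1}$ have primitives in $\Sigma^0$. For $k=j$ we solve $-2c_j^2(T+1)\tilde\psi_j=r\tilde G_j$ by terms of order $2$ and weight $3$. Then
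\[
\Box_j\Bigl(\Psi_j-\sum_k\chi_k(\psi_k+\tilde\psi_k)\Bigr)\in\cA^{4,5}(\cK).
\]
Lemma~\ref{G}(1) gives $\Psi_j\in\cA^{1,3}$, and Lemma~\ref{interp}(2) proves the assertion.

\emph{Step 5: the remainder.} By Step 1, the terms of order $1$ of $\phi_j$ and $\Psi_j$ contain no logarithm. Hence $|\phi_j|\ls t^{-1}$, and $|\Psi_j|\ls t^{-1}w^{-3/2}$ by Step 4. We use \eqref{euler} on rays, with $p=(z+2)^{1+\nu}$, $B=Cd/t$ and $\gamma=5/2$. This gives
\begin{equation}\label{phibd}
|\phi_j|\ls t^{-1}w^{-1}\log^\nu(2+w),\qquad|\Phi_j|\ls\jb\sigma^{-1}\log^\nu(2+|\sigma|),
\end{equation}
the second bound being a limit of the first. This proves the first assertion of (2). On $\Gamma_j$, the same argument gives the first bound for $T^i\Omega^\alpha\phi_j$. We claim that
\begin{equation}\label{goal}
|r\phi_j-\Phi_j|\ls(t+r)^{-1}\log t\,\log^\nu(t+r),\qquad t\ge2.
\end{equation}
Outside the sets $\Gamma_k$ and on their boundaries, this follows from \eqref{phibd}.

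On $\Gamma_k$ with $k\ne j$, the expansions of $\pa_\sigma\phi_j$ and of $\pa_\sigma\Psi_j=(S+3)^{1+\nu}\pa_\sigma\phi_j$ begin at order $2$, with no logarithm at that order. So $|\pa_\sigma\phi_j|\ls t^{-2}$ and $|\pa_\sigma\Psi_j|\ls t^{-2}w^{-3/2}$. By \eqref{euler} with $B=C(d/t)^2$ and $\gamma=7/2$,
\[
|\pa_\sigma\phi_j|\ls t^{-2}w^{-1}\log^\nu(2+w).
\]
Integrating in $\sigma$ from the boundary, and using \eqref{phibd} for $\Phi_j$, we obtain \eqref{goal} on $\Gamma_k$.

On $\Gamma_j$ we have $|\Box_j\phi_j|\ls r^{-3}w^{-1}\log^\nu(2+r)$. Indeed, for $\nu=0$ we have $\Box_j\phi_j=(S+3)G$, and \eqref{Gexp} applies. For $\nu=1$ we have $\Box_j\phi_j=G-\Box_jv_j$, and we use \eqref{Gexp}, \eqref{nullest} and \eqref{basic}. Now \eqref{box} and \eqref{phibd} give
\[
|T(r\pa_\sigma\phi_j)|\ls r^{-1}w^{-1}\log^\nu(2+r).
\]
Integration from $r=\infty$ yields the same bound for $\pa_\sigma(r\phi_j-\Phi_j)$. Integration in $\sigma$ from the boundary then proves \eqref{goal} on $\Gamma_j$.

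Inserting \eqref{goal} into \eqref{rem}, we obtain \eqref{M2} for $\nu=1$. For $\nu=0$ we obtain \eqref{K3} for $t\ge2$, and $U_j=V_j$ by \eqref{M3}. In that case $|U_j|\ls\jb\sigma^{-1}$ by \eqref{phibd}, so \eqref{K3} also holds for $t\le2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Let $\zeta_j=\zeta(\sigma_j/r)$. If $\|G(t)\|_{L^2}$ is integrable at infinity, let ${\mathcal B}G$ be the solution of $\Box_j\psi=G$ whose energy tends to zero as $t\to\infty$. Then $\|{\mathcal B}G(t)\|_{E,j}\ls\int_t^\infty\|G(\tau)\|_{L^2}d\tau$. We put
\[
G=\Box_j(\zeta_jv_j),\qquad G_0=[\Box_j,\zeta_j]H_j,\qquad W=(1-\zeta_j)H_j+{\mathcal B}G_0.
\]
For $t>0$, the function $G_0$ is smooth, compactly supported in $x$, and homogeneous of degree $-3$. By (N), \eqref{Phi} and \eqref{lim},
\[
|G-\ve G_0|\ls t^{-3+\eta}w^{-1},\qquad\bigl|\pa\bigl((1-\zeta_j)\phi_j\bigr)\bigr|\ls t^{-2+\eta}w^{-1}.
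\]
The $L^2$ norms of these two functions are $O(t^{-2+\eta})$ and $O(t^{-1+\eta})$. By \eqref{lim} and scaling,
\[
\|(1-\zeta_j)(v_j-\ve H_j)(t)\|_{E,j}\ls\int_1^\infty\lambda^{-1/2}(\lambda t)^{-1+\eta}d\lambda\ls t^{-1+\eta}.
\]
So the free wave $u_j^+=\ve(\zeta_jv_j-{\mathcal B}G)$ satisfies $\|(u_j-u_j^+-\ve^2W)(t)\|_{E,j}\ls\ve t^{-1+\eta}$. Since $W$ is homogeneous of degree $-1$, we have $\|W(t)\|_{E,j}=\kappa_jt^{-1/2}$ for some $\kappa_j\ge0$. Finally, $\Box_jW=\mu_j$ for $t>0$, and $W=0$ if $\mu_j=0$. Hence $\kappa_j=0$ exactly when $\mu_j=0$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S7}

(1) By \eqref{M3}, (b) implies (a). For fixed $(\sigma_j,\omega)$ we have
\[
r(\pa_t+c_j\omega\cdot\nabla)v_j=c_jTv_j=-c_j\ve L_jr^{-1}\log r+O(r^{-1}).
\]
The vector $\vec\omega_jP_j$ contributes nothing to this combination of derivatives. So (c) also implies (a).

Assume (a). Then $\Phi_j(0,\omega)=0$, and \eqref{Phi} shows that on $\Gamma_j$
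\[
|S(r\Omega^\alpha v_j)|=|r\Omega^\alpha\phi_j|\ls\min\{|\sigma|,|\sigma|^{-1/2}\}+r^{-1/2}.
\]
Integrating along rays from $r=1$, we get $|\Omega^\alpha v_j|\ls t^{-1}$. Together with $Sv_j=\phi_j-v_j$, \eqref{Phi} and \eqref{basic}, this gives $|v_j|_2\ls\jb{t+r}^{-1}$ everywhere. Hence (b) holds, and the proof of Theorem~\ref{T2}(1) gives (c).

If $A_{jk}\equiv0$ for all $k>j$, then (a) is clear. Suppose that this is not so. Taking means over circles preserves the integral over $\Sp^2$. Therefore \eqref{K2} gives
\[
\int_{\Sp^2}L_j\,dS=\sum_{k>j}\frac1{2c_jc_k}\int_{\Sp^2}\!\int_\R A_{jk}\bigl(\pa_\sigma{\mathcal F}_0[f_k,c_k^{-1}g_k]\bigr)^2d\sigma\,dS+O(\ve).
\]
The map $\pa_\sigma{\mathcal F}_0$ extends to an isomorphism from $\dot H^1\times L^2$ onto $L^2(\R\times\Sp^2)$; this is the translation representation of Lax and Phillips (see \cite[Section~3.3]{Kat}). Hence the sum is a nonzero continuous quadratic form on the energy space. The set of data in $C_0^\infty\times C_0^\infty$ on which it does not vanish is open and dense. For such data, $L_j\not\equiv0$ when $\ve$ is small.

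(2) If all the $\rho_{jk}$ vanish, then \eqref{M2} and \eqref{M3} show that $U=\ve V_j$ has the required property. Conversely, suppose that $U$ exists. By \eqref{lim}, $\ve^2rH_j=\lim_{\lambda\to\infty}U(\lambda\sigma_j,\omega)$, which depends only on $\omega$ and on the sign of $\sigma_j$. Since $H_j$ is smooth off the cones, it is then smooth across $\sigma_k=0$ for $k\ne j$. As $\Box_jH_j=\mu_j$, this forces $\rho_{jk}\equiv0$.

Now suppose that $A_{jk}\not\equiv0$ and $(f_k,g_k)\ne(0,0)$. The Fourier transform in $\sigma$ of ${\mathcal F}_0[f_k,c_k^{-1}g_k]$ is a constant multiple of $c_k^{-1}\hat g_k(\xi\omega)-i\xi\hat f_k(\xi\omega)$. This function is real analytic on $\R\times\Sp^2$ and not identically zero. So there is $\omega$ with $A_{jk}(\omega)\ne0$ and $\pa_\sigma{\mathcal F}_0[f_k,c_k^{-1}g_k](\cdot,\omega)\not\equiv0$. By \eqref{K2}, $\rho_{jk}(\omega)\ne0$ for small $\ve$.

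(3) Let $N=2$, $c_1=1$ and $c_2=2$. Consider
\[
\Box_1u_1=Q_0(u_1,u_1;1)+(\pa_tu_2)^2,\qquad\Box_2u_2=0,
\]
with radial data and $(f_2,g_2)\ne(0,0)$. Then $L_1$ is a positive constant. We use Nirenberg's substitution $\tilde u=1-e^{-u_1}$, which gives $\Box_1\tilde u=e^{-u_1}(\pa_tu_2)^2$. By the Huygens principle, the right side vanishes on $\Gamma_1$ for large $t$. Hence, for large $t$ and $0<\sigma_1\le\delta r$, each of $r\tilde u$, $rH_1$ and $U_1$ is the sum of a function of $t+r$ and a function of $\sigma_1$.

For large $R$, consider the four points with $t+r\in\{R,2R\}$ and $\sigma_1\in\{1,\delta R/2\}$. By what we have just seen, the alternating sum of $ru_1-\ve U_1-\ve^2rH_1$ over these points equals that of
\[
r(u_1-\tilde u)=\tfrac12ru_1^2+O(r|u_1|^3).
\]
At $\sigma_1=\delta R/2$ this function is $O(R^{-1})$ by \eqref{basic}. At $\sigma_1=1$ it equals $\ve^4L_1^2(t+r)^{-1}\log^2R+O(R^{-1}\log R)$ by \eqref{M3}. Up to sign, the alternating sum is therefore
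\[
\frac{\ve^4L_1^2\log^2R}{2R}+O\Bigl(\frac{\log R}R\Bigr).
\]
So the remainder in \eqref{M2} is not $o((t+r)^{-1}\log^2(t+r))$. \qed

\end{document}
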